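\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Fp}{F_{\p}}
\newcommand{\Fpbar}{\overline{F}_{\p}}
\newcommand{\Vp}{\mathrm{V}_{\p}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}
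\title{The Semisimplicity Conjecture for $A$-Motives\\ over Infinitely Generated Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stalder proved that semisimple $A$-motives over finitely generated fields have
semisimple rational Tate modules. We replace finite generation by local
conditions. The theorem holds over every algebraic extension of a finitely
generated field in which a density one set of closed points have at least one
extension with finite residue field. It also holds if a Zariski dense set of
closed points have only countably many extensions. For a given Tate module, two
suitable points suffice in the first case, and one in the second.

The number two is optimal, and over a global field we determine exactly which
Chebotarev sets can replace the set of density one. We also obtain corresponding
results for the Tate conjecture and for algebraic monodromy groups.
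\end{abstract}
\tableofcontents

\section{Introduction}

This article proves the semisimplicity conjecture for $A$-motives over fields
which need not be finitely generated. Throughout, $X$ is a normal integral scheme
of finite type and positive dimension over a finite field $\Fq$ of characteristic
$p$, and $K_0$ is its function field. For a field extension $K/K_0$, let $X_K$ be
the normalisation of $X$ in $K$. A field containing $\Fq$ is \emph{$p$-finite} if
it does not contain the $\Z_p$-extension of $\Fq$; finite fields are examples.
A closed point $x\in X$ is \emph{$p$-finite in $K$} if \emph{at least one} point
of $X_K$ above $x$ has a $p$-finite residue field.

\begin{thm}\label{thm:main}
Let $K$ be an algebraic extension of $K_0$ satisfying one of the following
conditions.
\begin{enumerate}
\item The closed points of $X$ which are $p$-finite in $K$ have Dirichlet
density $1$.
\item The closed points of $X$ above which $X_K$ has at most countably many
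points are Zariski dense.
\end{enumerate}
Then for every semisimple $A$-motive $M$ over $K$, of any characteristic $\iota$,
and every maximal ideal $\p\neq\ker\iota$ of $A$, the representation $\Vp(M)$ of
the absolute Galois group $\Gamma_K$ is semisimple.
\end{thm}

The case $K=K_0$ is the main theorem of Stalder \cite{Sta10}. To obtain a field
satisfying (a), choose for every closed point any open subgroup of any one of its
decomposition groups, and take the common fixed field. Condition (b) covers the
fraction fields of Noetherian domains which are integral over a finitely
generated $\Fq$-algebra (Corollary \ref{cor:rings}).

For a single Tate module, a condition at one or two points is enough.

\begin{thm}\label{thm:local}
Let $M$ be an $A$-motive of characteristic $\iota$ over a finite extension $K_1$
of $K_0$, and let $\p\neq\ker\iota$ be a maximal ideal of $A$. There exist sets
$S_1,S_2$ of closed points of $X$ of positive Dirichlet density, and a dense open
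subset $U\subset X$, with the following property. Let $K$ be any field extension
of $K_1$ such that
\begin{enumerate}
\item some point of $S_1$ and some point of $S_2$ are $p$-finite in $K$, or
\item $X_K$ has at most countably many points above some closed point of $U$.
\end{enumerate}
If $M_K$ is semisimple, then so is the representation $\Vp(M_K)$ of $\Gamma_K$.
\end{thm}

If $X$ is a curve, (a) applies to every extension of $K_1$ which embeds over
$K_0$ into finite extensions of the completions at two such points. The
conditions on residue fields are optimal in the following sense.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Assume that $\dim X=1$. Let $\widetilde K/K_0$ be a finite Galois extension,
$\mathcal C\subset\Gal(\widetilde K/K_0)$ a union of conjugacy classes, and $S$
the set of unramified closed points with Frobenius class in $\mathcal C$. The
conclusion of Theorem \ref{thm:main} holds for all $A$ and all algebraic
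extensions $K/K_0$ in which every point of $S$ is $p$-finite if and only if
$1\in\mathcal C$.
\item For $K_0=\Fq(\theta)$ and $A=\Fq[t]$ there exist $M$ and $\p$ such that every
closed point of $X$ is $p$-finite in some algebraic extension $K$ for which $M_K$
is simple and $\Vp(M_K)$ is not semisimple.
\end{enumerate}
\end{thm}

Thus the density in Theorem \ref{thm:main}(a) cannot be lowered to any constant
less than $1$, and one point does not suffice in Theorem \ref{thm:local}(a). For
$\dim X>1$ we prove only the ``if'' part of Theorem \ref{thm:sharp}(a).

For the algebraic monodromy group $G_\p(M_K)$ and the Tate conjecture we obtain
the following.

\begin{thm}\label{thm:mono}
In Theorem \ref{thm:local}, one can choose $S_1,S_2,U$ so that the following also
holds. Assume either that $K$ satisfies (a) and $M_K$ is semisimple with separable
endomorphism algebra, or that $K$ satisfies (b) and is $p$-finite. Then the image
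of $\Gamma_K$ is Zariski dense in $G_\p(M_K)$, and
$\Fp\otimes_F\End(M_K)=\End_{\Gamma_K}\Vp(M_K)$. In the first case, the identity
component of $G_\p(M_K)$ is reductive.
\end{thm}

The theory of $A$-motives goes back to Anderson \cite{And86}. Over finitely
generated fields, the Tate conjecture is due to Taguchi \cite{Tag95} and Tamagawa
\cite{Tam95}, and the semisimplicity conjecture to Stalder, who followed a sketch
of Tamagawa. Pink proved the stronger isogeny conjecture in transcendence degree
at most $1$ \cite{Pin12}, and an open image theorem for Drinfeld modules
\cite{Pin97}. By Clifford's theorem, semisimplicity passes to \emph{normal}
extensions of finitely generated fields. We know of no earlier treatment of
non-normal infinite extensions; a different property of Drinfeld modules over
infinite extensions is studied by Asayama \cite{Asa23}. We use Stalder's theorem
and do not reprove it.

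The difficulty in case (a) is that $\Gamma_K$ contains only unknown powers of
unknown conjugates of two Frobenius elements. We handle the powers with Serre's
Frobenius tori \cite{Ser81}, and the conjugates with Pink's theory of compact
linear groups \cite{Pin98}. Prescribing the local type of the torus of an element
is an idea familiar from the work of Prasad and Rapinchuk, see \cite{PR17}. In
case (b) we use descent to fields of $p^k$-th powers, in the spirit of Kisilevsky
\cite{Kis93} and of Abramovich and Voloch \cite{AV92}.

The article is organised as follows. Section 2 recalls the finitely generated
case. Section 3 bounds the valuations of Frobenius eigenvalues and draws two
consequences. Section 4, which is independent of motives, proves two theorems on
compact linear groups. These are combined in Section 5 to prove Theorems
\ref{thm:local} and \ref{thm:main}. Section 6 constructs the fields needed for
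Theorem \ref{thm:sharp}, and Section 7 proves Theorem \ref{thm:mono}.

\section{$A$-Isomotives}

Let $F$ be a global field with field of constants $\Fq$, and $A$ the ring of its
elements integral outside a finite non-empty set of places. Let $\iota:A\to K$ be
an $\Fq$-homomorphism to a field, and let $\sigma(a\otimes c)=a\otimes c^q$ on
$A\otimes_{\Fq}K$. An effective $A$-motive is a finitely generated projective
$A\otimes_{\Fq}K$-module with a $\sigma$-linear endomorphism $\tau$ whose
linearisation has cokernel supported at the prime defined by $\iota$. A general
$A$-motive is the tensor product of an effective one with the dual of an effective
one of rank $1$.

We always work up to isogeny, so $\End(M)$ is an $F$-algebra. By
\cite[Section 2]{Sta10}, for every $K$ this gives a rigid abelian tensor category
with objects of finite length and finite-dimensional Hom spaces. For
$\p\neq\ker\iota$, the functor $\Vp$ is an exact tensor functor preserving ranks,
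and $\Fp\otimes_F\End(M)\to\End_{\Gamma_K}\Vp(M)$ is injective. The group
$G_\p(M)\subset\GL(\Vp(M))$ is the group of tensor automorphisms of $\Vp$ on the
category generated by $M$. It contains the image of $\Gamma_K$.

\begin{thm}[Stalder, Taguchi, Tamagawa; see \cite{Sta10}]\label{thm:fg}
Let $M$ be an $A$-motive over a finitely generated field $K$, and
$\p\neq\ker\iota$.
\begin{enumerate}
\item If $M$ is semisimple, then so is $\Vp(M)$.
\item $\Fp\otimes_F\End(M)=\End_{\Gamma_K}\Vp(M)$.
\item The image of $\Gamma_K$ is Zariski dense in $G_\p(M)$.
\end{enumerate}
\end{thm}

We identify $\Gamma_K$ with $\Aut(\overline K/K)$. For any extension $K/K_1$, the
image of $\Gamma_K\to\Gamma_{K_1}$ is the absolute Galois group of
$K\cap\overline K_1$, and $\Vp(M_K)$ is the restriction of $\Vp(M)$.

\begin{lem}\label{lem:large}
Let $M$ be an $A$-motive over a finitely generated field $K_1$, and $K/K_1$ an
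extension. For all sufficiently large finitely generated $K'$ with
$K_1\subset K'\subset K$:
\begin{enumerate}
\item $\End(M_{K'})=\End(M_K)$, and if $M_K$ is semisimple then so is $M_{K'}$.
\item The image of $\Gamma_{K'}$ lies in any prescribed open subgroup of
$\Gamma_{K_1}$ containing the image of $\Gamma_K$.
\end{enumerate}
If all such open subgroups act irreducibly on $\Vp(M)$, then $M_K$ is simple.
\end{lem}
\begin{proof}
Any finite collection of motives and homomorphisms descends to a finitely
generated subfield. Apply this to a basis of $\End(M_K)$ and to a decomposition of
$M_K$ into simple objects. A motive which is simple over $K$ is simple over $K'$,
whence (a). For (b), let $K'$ contain the finite separable extension defined by
the open subgroup. Finally, a subobject of $M_K$ descends to some $K'$, and the
image of $\Gamma_{K'}$ is open.
\end{proof}

Let $x\in X$ be closed, $\bar x$ a point of $X_{\overline K_0}$ above it, and
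$D\subset\Gamma_{K_0}$ its stabiliser. A \emph{Frobenius element} $\Frob_x$ is an
element of any such $D$ inducing the geometric Frobenius of $\kappa(x)$. By the
theory of decomposition groups \cite[V, \S2]{Bou}, the points of $X_K$ above $x$
correspond to the $\Gamma_K$-orbits on $\Gamma_{K_0}/D$. If $y\in X_K$ is the image
of $\bar x$, the stabiliser of $\bar x$ in $\Gamma_K$ maps onto
$\Gal(\overline{\mathbb F}_q/\kappa(y))$.

\begin{lem}\label{lem:points}
\begin{enumerate}
\item If a positive power of a Frobenius element at $x$ lies in the image of
$\Gamma_K$, then $x$ is $p$-finite in $K$.
\item Let $\rho$ be a representation of $\Gamma_{K_0}$, unramified at $x$, with
$\rho(D)$ a pro-$p$ group. If $x$ is $p$-finite in $K$, then for some Frobenius
element a positive power of $\rho(\Frob_x)$ lies in $\rho(\Gamma_K)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the corresponding $\kappa(y)$ is finite. In (b), choose $\bar x$ with
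$\kappa(y)$ $p$-finite. Then $\Gal(\overline{\mathbb F}_q/\kappa(y))$ contains an open
subgroup of the factor $\Z_p$ of $\Gal(\overline{\mathbb F}_q/\kappa(x))$, and
$\rho|_D$ factors through this factor.
\end{proof}

We use the Chebotarev density theorem for $X$ in the form of
\cite[Theorem 7]{Ser65}: in a finite \'etale Galois cover, the closed points with
a given Frobenius class have the expected Dirichlet density.

\section{Frobenius Eigenvalues}

Apart from Theorem \ref{thm:fg}, we need only one property of Tate modules. Fix
$t\in A$ such that $A$ is finite over $\Fq[t]$, and embed $\overline F$ in $\Fpbar$.
We normalise non-trivial valuations $w$ of $\overline F$ by $w(\Fq(t)^\times)=\Z$,
and write $\deg w$ for the degree of the underlying place of $\Fq(t)$. Let $L$ be
a finite extension of $\Fp$.

\begin{dfn}
A continuous representation $\rho:\Gamma_{K_0}\to\GL_n(L)$ has \emph{bounded
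slopes} if it is unramified on a dense open subset $U\subset X$ and there is a
finite set $\Sigma\subset\Q$ such that, for all closed $x\in U$, every eigenvalue
$\alpha$ of $\rho(\Frob_x)$ lies in $\overline F$ and satisfies
\[w(\alpha)\cdot\deg w/\deg x\in\Sigma\qquad\text{for all }w.\]
\end{dfn}

This property is inherited by the semisimplification. It holds for $\rho$ if and
only if it holds for its restriction to a finite extension of $K_0$.

\begin{prop}\label{prop:slopes}
For every $A$-motive $M$ over a finite extension $K_1$ of $K_0$, the representation
$\Ind_{\Gamma_{K_1}}^{\Gamma_{K_0}}\Vp(M)$ has bounded slopes.
\end{prop}
\begin{proof}
Over a normal closure of $K_1/K_0$, the representation is a direct sum of Tate
modules of conjugates of $M$. So we may assume that $K_1=K_0$. Since the property
is preserved by duals and tensor products, we may assume that $M$ is effective.

Then $M$ is a free $K_0[t]$-module, of rank $r$ say. The matrix $\Phi$ of $\tau$
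has determinant $c(t-\theta)^m$, where $\theta=\iota(t)$. Choose an affine $U$ so
small that $M$ extends to a projective $A\otimes\mathcal O(U)$-module with the same
basis over $\mathcal O(U)[t]$, that $c$ is a unit, and that the linearisation of
$\tau$ is bijective modulo $\p$. Then $\Vp(M)$ is unramified on $U$. If $x\in U$
has degree $d$, then $\Frob_x$ acts on $\tau$-invariant vectors as the linear
endomorphism $\tau^d$ of the fibre $M_x$. So its eigenvalues are roots of the
characteristic polynomial of $\tau^d$ over $\kappa(x)[t]$, which has coefficients
in $\Fq[t]$.

Let $e=\deg w$. After enlarging $\kappa(x)$, which does not change $w(\alpha)/d$,
we have $e\mid d$. If $w$ is finite, put $z=t-a$, where $a\in\kappa(x)$ is a root of
the corresponding prime. Otherwise put $z=1/t$. Then $\tau^e$ is a
$\sigma^e$-linear automorphism of $\kappa(x)(\!(z)\!)^r$. By Dieudonn\'e--Manin
theory \cite[Appendix B]{Lau96}, the numbers $e\,w(\alpha)/d$ are among its $r$
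Newton slopes, which are rational with denominator at most $r$. The slopes are
bounded below by the least valuation of a matrix entry, hence by $-\deg_t\Phi$.
Their sum is the valuation of $\prod_{0\le i<e}(t-\theta(x)^{q^i})^m$, which is
$-m$, $0$ or $m$. So they lie in a finite set independent of $x$ and $w$.
\end{proof}

Algebraic groups are smooth, and are considered over an algebraic closure unless
a field of definition is named. Let $T$ be a maximal torus of a connected
reductive group $G$. The regular semisimple elements form a dense open subset
$G^{\rm rs}$, and conjugation defines a finite \'etale surjection
\begin{equation}\label{eq:cover}
G/T\times(T\cap G^{\rm rs})\longrightarrow G^{\rm rs}.
\end{equation}
We write $T(g)$ for the unique maximal torus containing $g\in G^{\rm rs}$. Note
that the eigenvalues of an element of a pro-$p$ subgroup of $\GL_n(L)$ are
$1$-units, and that the group of $1$-units is torsion-free.

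The next proof adapts an argument of Serre \cite{Ser81}.

\begin{prop}\label{prop:tori}
Let $\rho$ have bounded slopes, let $G$ be the Zariski closure of its image, and
assume that $G^\circ$ is reductive. There is a dense open set $G^{\rm gen}$ of
regular semisimple elements of $G^\circ$, stable under conjugation by $G$, with the
following property. If $x\in U$ and $\gamma=\rho(\Frob_x)$ lies in $G^{\rm gen}$ and
in a pro-$p$ subgroup, then every positive power of $\gamma$ generates a Zariski
dense subgroup of $T(\gamma)$.
\end{prop}
\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues, in any order, of some
$\rho(\Frob_x)$ lying in a pro-$p$ subgroup. A product $\prod\alpha_i^{m_i}$ equals
$1$ if and only if it is a root of unity, that is, if all $w$ vanish on it. So the
lattice $R\subset\Z^n$ of relations among the $\alpha_i$ is the orthogonal
complement of a subset of $\Sigma^n$. Hence only finitely many $R$ occur.

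Fix a maximal torus $T$ of $G^\circ$, with weights $\chi_1,\dots,\chi_n$. Every
character of $T$ has the form $\chi^m=\prod\chi_i^{m_i}$. For each $R$ for which
this is possible, choose $m\in R$ with $\chi^m\neq1$. Let $T'\subset T$ be the
complement of the kernels of these characters and of the roots. By
\eqref{eq:cover}, the $G^\circ$-conjugates of elements of $T'$ form a dense open
set. Let $G^{\rm gen}$ be the intersection of its finitely many $G$-conjugates.

Suppose that $\gamma$ is conjugate to $s\in T'$, and put $\alpha_i=\chi_i(s)$. By the
choice of $T'$, we have $\chi^m=1$ for all $m$ in the lattice $R$ of these
$\alpha_i$. A character killing a positive power of $s$ kills $s$, and is therefore
trivial.
\end{proof}

The \emph{geometric subgroup} of $\Gamma_{K_0}$ is the subgroup fixing
$\overline{\mathbb F}_q$.

\begin{prop}\label{prop:char}
Let $\psi:\Gamma_{K_0}\to L^\times$ be a character with bounded slopes whose image is
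a procyclic pro-$p$ group. Then $\psi$ is trivial on the geometric subgroup.
\end{prop}
\begin{proof}
Assume that $\psi\neq1$. By Chebotarev, its image is topologically generated by
some $u=\psi(\Frob_{x_0})$. Write $\psi(\gamma)=u^{a(\gamma)}$ with a continuous
homomorphism $a:\Gamma_{K_0}\to\Z_p$. As $u$ is not a root of unity, we can fix $w$
with $w(u)\neq0$.

Let $x\in U$ be closed, $v=\psi(\Frob_x)$ and $F'=F(u,v)$. For $k\ge1$ write
$a(\Frob_x)=a_k+p^kb$ with $a_k\in\Z$ and $b\in\Z_p$. Then $vu^{-a_k}$ is the $p^k$-th
power of the element $u^b$ of a completion of $F'$. This completion is separable
over $F'$, so $u^b\in F'$. Applying $w$ and letting $k\to\infty$ gives
$w(v)=a(\Frob_x)\,w(u)$ in $\Q_p$.

Hence $a(\Frob_x)/\deg x$ lies in a finite set $\Sigma'\subset\Q$. Let
$\deg:\Gamma_{K_0}\to\Z_p$ be the homomorphism with $\deg\Frob_x=\deg x$. By
Chebotarev, the continuous function $\prod_{s\in\Sigma'}(a-s\deg)$ vanishes
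identically. On the geometric subgroup we have $\deg=0$, hence $a=0$.
\end{proof}

\section{Some Compact Linear Groups}

In this section $L$ is a local field of characteristic $p$, and
$\Gamma\subset\GL_n(L)$ is a compact subgroup with Zariski closure $G$. Neither is
$G$ assumed connected, nor $\Gamma$ open in $G(L)$.

\begin{thm}\label{thm:two}
Assume that $G^\circ$ is reductive, and let $\Gamma_1\subset G^\circ(L)$ be an open
normal subgroup of $\Gamma$. There are non-empty open subsets
$\Omega_1,\Omega_2\subset\Gamma_1$, stable under conjugation by $\Gamma$ and
consisting of regular semisimple elements, such that $T(\gamma_1)$ and
$T(\gamma_2)$ generate $G^\circ$ for all $\gamma_1\in\Omega_1$ and
$\gamma_2\in\Omega_2$.
\end{thm}

The proof needs some preparation. A connected subgroup of a reductive group
containing a maximal torus $T$ is generated by $T$ and some root groups
\cite[13.20]{Bor91}. So there are only finitely many such subgroups for given $T$.

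\begin{lem}\label{lem:open}
In a connected reductive group, the pairs $(g,g')$ of regular semisimple elements
for which $T(g)$ and $T(g')$ generate the group form a Zariski open set.
\end{lem}
\begin{proof}
If a connected subgroup of maximal rank contains $g'$, it contains $T(g')$, since
$g'$ lies in one of its maximal tori. Consider the triples $(aT,s,g')$, with
$s\in T$ and $g'$ regular semisimple, such that $a^{-1}g'a$ lies in a proper
connected subgroup containing $T$. They form a closed set. Its image under the
finite morphism given by \eqref{eq:cover} is the set of non-generating pairs.
\end{proof}

Let $\cG$ be an absolutely simple adjoint group over a local field $E$ of
characteristic $p$. We use two facts from Bruhat--Tits theory, see
\cite[Chapter 10]{KP23} and \cite{DeB06}. First, $\cG$ has an anisotropic maximal
$E$-torus. Second, if $\cG$ is anisotropic, then $\cG=\mathrm{PGL}_1(D)$ for a
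central division algebra $D$. Call a maximal $E$-torus \emph{admissible} if it is
anisotropic and, in case $\cG$ is anisotropic, splits over an unramified
extension. Admissible tori exist, since $D$ has an unramified maximal subfield.

\begin{lem}\label{lem:simple}
Let $C\subset\cG(E)$ be a compact subgroup and $T_1,\dots,T_s$ admissible tori.
There is a maximal $E$-torus $T'$ such that $cT_kc^{-1}$ and $T'$ generate $\cG$ for
all $c\in C$ and all $k$.
\end{lem}
\begin{proof}
Suppose first that $\cG=\mathrm{PGL}_1(D)$, with $\dim_ED=m^2$. For a uniformiser
$\pi$, the polynomial $Y^m+\pi Y+\pi$ defines a separable totally ramified extension
$E'$ of degree $m$. It embeds into $D$; let $T'$ be the resulting torus. Each
$cT_kc^{-1}$ comes from an unramified maximal subfield $E''$. The subalgebra
generated by $E'$ and $E''$ has ramification index and residue degree at least
$m$, so it is $D$. Now a connected subgroup of $\GL_m$ containing the diagonal
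torus is the unit group of the algebra it spans, by the commutator relations among
root groups. So the two tori generate $\cG$.

Suppose now that $\cG$ is isotropic. Fix a maximal $E$-torus $T_0$. Call
$h\in\cG(E)$ \emph{bad} if $hT_0h^{-1}$ and some $cT_kc^{-1}$ generate a proper
subgroup $P$. Such a $P$ is connected and defined over $E$. The roots of
$cT_kc^{-1}$ occurring in its unipotent radical are positive for some ordering.
Their sum is a Galois invariant character of an anisotropic torus, hence zero. So
there are no such roots, and $P$ is reductive.

There are only finitely many possibilities for the pair $(h^{-1}Ph,c^{-1}Pc)$. Thus
the bad elements lie in finitely many sets $Ch_\nu N_\nu$, where
$h_\nu\in\cG(\overline E)$ and $N_\nu$ is the normaliser of a proper connected
reductive subgroup of maximal rank. By the conjugacy of its maximal tori, that
subgroup has finite index in $N_\nu$. So $\cG/N_\nu$ has positive dimension, and it
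is affine, being a quotient by a reductive subgroup \cite{Ric77}. Choose a
non-constant regular function $f_\nu$ on $\cG_{\overline E}$ which is right invariant
under $N_\nu$. It is bounded on $Ch_\nu N_\nu$. It therefore suffices to find
$h\in\cG(E)$ for which all $|f_\nu(h)|$ are arbitrarily large.

Let $\lambda:\mathbb G_m\to\cG$ be a non-trivial cocharacter over $E$. The right
translates of $f_\nu$ span a non-trivial finite-dimensional representation of
$\cG$. As $\cG$ is simple, $\lambda$ acts on it non-trivially with determinant $1$,
and so has a negative weight. Hence in the Laurent polynomial
\[f_\nu\big(a\lambda(z)b\big)=\sum_jf_{\nu,j}(a,b)\,z^j\]
some coefficient with $j<0$ is a non-zero function on $\cG\times\cG$. Since $\cG(E)$
is Zariski dense, we can choose $a,b\in\cG(E)$ at which, for every $\nu$, such a
coefficient does not vanish. Take $h=a\lambda(z)b$ with $z\in E^\times$ small, and
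$T'=hT_0h^{-1}$.
\end{proof}

We recall Pink's theorem. Let $G_1,\dots,G_m$ be absolutely simple adjoint groups
over $L$, viewed together as one group over the ring $L^m$. Let
$\Lambda\subset\prod G_i(L)$ be a compact subgroup with Zariski dense image in each
factor. A \emph{quasi-model} $(E,\cG,\varphi)$ consists of the following data:
a closed subring $E=\prod E_j\subset L^m$ which is a product of local fields and over
which $L^m$ is finite; absolutely simple adjoint groups $\cG_j$ over $E_j$, forming a
group $\cG$ over $E$; and an isogeny $\varphi$ from $\cG\times_EL^m$ to the given
group, with nowhere vanishing derivative, such that $\Lambda\subset\varphi(\cG(E))$.
It is \emph{minimal} if every quasi-model of $\varphi^{-1}(\Lambda)\subset\cG(E)$ has
ring $E$ and an isomorphism as its isogeny.

\begin{thm}[{Pink \cite[Theorem 0.2]{Pin98}}]\label{thm:pink}
A minimal quasi-model exists. Its ring $E$ is unique, and $(\cG,\varphi)$ is unique
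up to unique isomorphism. The closure of the commutator subgroup of $\Lambda$ is
the image of an open subgroup of $\widetilde\cG(E)$, where $\widetilde\cG$ is the
simply connected cover of $\cG$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may assume that $G^\circ$ is not a torus. After enlarging $L$, its adjoint group
is a product of absolutely simple groups $G_i$. Apply Theorem \ref{thm:pink} to the
image $\Lambda$ of $\Gamma_1$. As $\cG$ is adjoint, $\varphi$ is bijective on
geometric points. So every $\gamma\in\Gamma_1$ has well-defined components
$\gamma_j\in\cG_j(E_j)$. They range over a subgroup $C_j$, which is compact because
$\varphi$ is finite. We record three facts.

(i) The element $\gamma$ is regular semisimple if and only if all $\gamma_j$ are. If
$T(\gamma_j)$ and $T(\gamma'_j)$ generate $\cG_j$ for every $j$, then $T(\gamma)$ and
$T(\gamma')$ generate $G^\circ$. Indeed, a maximal torus of $G^\circ$ is the preimage
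of a \emph{product} of maximal tori of the $G_i$, so generation can be checked in
each $G_i$.

(ii) Given maximal $E_j$-tori $T_j\subset\cG_j$, some $\gamma\in\Gamma_1$ has
$T(\gamma_j)=T_j$ for all $j$. Indeed, every neighbourhood of $1$ in
$\widetilde\cG_j(E_j)$ contains regular elements of the torus above $T_j$, and we
apply the last assertion of Theorem \ref{thm:pink}.

(iii) If all $T(\gamma_j)$ are admissible, the same holds for $g\gamma g^{-1}$, for
every $g\in\Gamma$. Indeed, conjugation by $g$ permutes the $G_i$ and preserves
$\Lambda$. By the uniqueness in Theorem \ref{thm:pink}, it comes from a permutation
$j\mapsto j'$, isomorphisms of local fields $E_j\to E_{j'}$, and compatible
isomorphisms $\cG_j\to\cG_{j'}$. These preserve admissibility.

By (ii), choose $\gamma$ with all $T(\gamma_j)$ admissible. Its $\Gamma$-conjugacy
class is a finite union of $\Gamma_1$-classes. By (iii) and Lemma \ref{lem:simple},
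for each $j$ there is a maximal $E_j$-torus $T'_j$ which generates $\cG_j$ together
with $T((g\gamma g^{-1})_j)$, for every $g\in\Gamma$. By (ii), choose $\gamma'$ with
$T(\gamma'_j)=T'_j$. By (i), the tori of any conjugate of $\gamma$ and any conjugate
of $\gamma'$ generate $G^\circ$. The two conjugacy classes are compact. By Lemma
\ref{lem:open}, we may take for $\Omega_1,\Omega_2$ their products with a
sufficiently small open normal subgroup of $\Gamma$.
\end{proof}

The second theorem of this section needs no reductivity.

\begin{thm}\label{thm:count}
Let $\Delta\subset\Gamma$ be a closed subgroup with Zariski closure $H$. Assume that
$\Delta\backslash\Gamma/Z$ is at most countable for some closed procyclic subgroup
$Z$. Then $H^\circ$ is normal in $G^\circ$, the quotient is a torus, and some open
subgroup of $\Gamma\cap G^\circ$ has procyclic image in it.
\end{thm}
\begin{proof}
By Baire's theorem, some double coset has an interior point, and is therefore open.
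After conjugating $Z$, we may assume that $Z\Delta$ is open. Choose an open pro-$p$
subgroup $Z_0\subset Z$ generated by a semisimple element. Its Zariski closure $T$ is
a torus, since the $1$-units are torsion-free. We enlarge $L$ so that $T$ splits.
Put $Z_k=Z_0^{p^k}$ and $\Delta_0=\Delta\cap H^\circ$. Finitely many two-sided
translates of the closed set $Z_k\Delta_0$ cover $Z\Delta$, so $Z_k\Delta_0$ is open as
well.

In particular $TH^\circ$ is dense in $G^\circ$. So the $T$-orbit of the base point
$y$ of $Y=G^\circ/H^\circ$ is open. It is a quotient torus of $T$, which we identify
with $\mathbb G_m^d$. The set $Z_ky$ is Zariski dense in it, and consists of points
with coordinates in the subfield $L^{p^k}$.

An element $\delta\in\Delta_0$ acts on $Y$, and so defines a birational map of
$\mathbb G_m^d$, given by functions $R_1,\dots,R_d\in L(z_1,\dots,z_d)$. Fix $k$. For
large $l\ge k$ we have $\delta Z_l\delta^{-1}\subset Z_k\Delta_0$, hence
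$\delta Z_ly\subset Z_ky$. So $R_i$ takes values in $L^{p^k}$ on a Zariski dense set of
$L^{p^k}$-rational points $z$. The equations $P(z)=R_i(z)Q(z)$ for the coefficients of
a numerator $P$ and a denominator $Q$ are then linear over $L^{p^k}$. Therefore $R_i$
is defined over $L^{p^k}$. Writing $R_i$ in lowest terms with one coefficient equal
to $1$, we see that it is defined over the finite field $\bigcap_kL^{p^k}$.

Thus the compact group $\Delta_0$ has countable image in $\Aut(Y)$. By Baire's
theorem, an open subgroup acts trivially. This subgroup is Zariski dense in
$H^\circ$, so $H^\circ$ acts trivially on $Y$, which means that it is normal. The
image of $T$ in the group $Y$ is dense, so $Y$ is a torus. Any open subgroup of
$\Gamma$ contained in $Z_0\Delta_0$ has procyclic image in it.
\end{proof}

\section{Semisimplicity}

Let $K_1,M,\p$ be as in Theorem \ref{thm:local}. Put $V=\Vp(M)$ and
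$I=\Ind_{\Gamma_{K_1}}^{\Gamma_{K_0}}V$. Then $V$ is a $\Gamma_{K_1}$-subrepresentation
of $I$. Let $U\subset X$ be the open set supplied by Proposition \ref{prop:slopes}.
As in Lemma \ref{lem:large}, the letter $K'$ denotes a finitely generated field with
$K_1\subset K'\subset K$.

\begin{prop}\label{prop:a}
Let $\widetilde K/K_0$ be a finite Galois extension. There are sets $S_1,S_2$ of
positive Dirichlet density, consisting of closed points which split completely in
$\widetilde K$, with the following property. If $K$ satisfies condition (a) of
Theorem \ref{thm:local} and $K'$ is sufficiently large, then $\Gamma_K$ and
$\Gamma_{K'}$ have the same Zariski closure in the semisimplification of the
$\Gamma_{K'}$-module $\Fpbar\otimes V$.
\end{prop}
\begin{proof}
Let $\rho$ be the semisimplification of $\Fpbar\otimes I$, realised over a finite
extension $L$ of $\Fp$. Let $\Gamma$ be its image and $G$ the Zariski closure. Then
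$G^\circ$ is reductive. Choose an open normal pro-$p$ subgroup $\Gamma_1$ of $\Gamma$
inside $G^\circ\cap\rho(\Gamma_{\widetilde K})$, and take $\Omega_1,\Omega_2$ from
Theorem \ref{thm:two}. They are Zariski dense in $G^\circ$. So we may shrink them
to non-empty compact open conjugation-stable subsets of the set $G^{\rm gen}$ of
Proposition \ref{prop:tori}. Let $S_i$ consist of the closed points $x\in U$ which
split completely in $\widetilde K$ and satisfy $\rho(\Frob_x)\in\Omega_i$. It has
positive density by Chebotarev.

Let $H$ be the Zariski closure of $\rho(\Gamma_K)$. By Lemma \ref{lem:points}(b), it
contains positive powers of Frobenius images $\gamma_1\in\Omega_1$ and
$\gamma_2\in\Omega_2$. By Proposition \ref{prop:tori} it contains $T(\gamma_1)$ and
$T(\gamma_2)$, and hence $G^\circ$. So $\Gamma\cap H$ is open in $\Gamma$. By Lemma
\ref{lem:large}(b), for large $K'$ the Zariski closure of $\rho(\Gamma_{K'})$ is $H$
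too. By the Jordan--H\"older theorem, every irreducible $\Gamma_{K'}$-constituent of
$\Fpbar\otimes V$ is a subquotient of $\rho|_{\Gamma_{K'}}$. So their direct sum is an
algebraic representation of $H$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:b}
Assume that $K$ satisfies condition (b) of Theorem \ref{thm:local}. For
sufficiently large $K'$, the image of $\Gamma_{K'}$ in $\GL(V)$ has a normal subgroup
with the same Zariski closure as the image of $\Gamma_K$. If $K$ is $p$-finite, one
may take the whole image.
\end{prop}
\begin{proof}
Let $\Gamma$, $N$ and $\Delta$ be the images in $\GL(I)$ of $\Gamma_{K_0}$, of its
geometric subgroup, and of $\Gamma_K$. Let $G$ and $H$ be the Zariski closures of
$\Gamma$ and $\Delta$. A decomposition group at a closed point of $U$ has procyclic
image, so Theorem \ref{thm:count} applies. Choose a finite extension $K_2/K_0$ such
that $\Gamma_{K_2}$ maps to a pro-$p$ subgroup of $G^\circ$ with procyclic image in the
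torus $G^\circ/H^\circ$.

Let $\chi$ be a character of this torus. On a maximal torus of $G^\circ$ it is a
monomial in the weights of $I$. So for $g\in G^\circ$, the value $\chi(g)$ is a monomial
with fixed exponents in the suitably ordered eigenvalues of $g$. The resulting
character of $\Gamma_{K_2}$ therefore has bounded slopes. By Proposition
\ref{prop:char}, it is trivial on the geometric subgroup of $\Gamma_{K_2}$. This holds
for all $\chi$, so $N\cap H$ is open in $N$.

The compact set $N\smallsetminus H$ is disjoint from $\Delta$, and hence from some open
subgroup containing $\Delta$. So for large $K'$, the image $\Gamma'$ of $\Gamma_{K'}$
satisfies $\Gamma'\cap N\subset H$. As $\Gamma/N$ is abelian, $\Gamma'\cap H$ is normal
in $\Gamma'$. It contains $\Delta$, so its Zariski closure is $H$. Restricting to $V$
gives the first claim.

The group $\Gamma/N$ is a quotient of the Galois group of the constant field
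extension, and has an open pro-$p$ subgroup. If $K$ is $p$-finite, $\Delta$ therefore
has open image in it. Then $\Gamma\cap H$ is open in $\Gamma$, and contains $\Gamma'$
for large $K'$.
\end{proof}

Since $\Fp$ is imperfect, a semisimple representation need not stay semisimple over
$\Fpbar$. The next lemma gets around this.

\begin{lem}\label{lem:burnside}
Let $W$ be a finite-dimensional semisimple $\Fp$-representation of a group $\Gamma'$.
If a subgroup $\Delta$ acts irreducibly on every irreducible constituent of
$\Fpbar\otimes W$, then it acts semisimply on $W$.
\end{lem}
\begin{proof}
We may assume that $W$ is simple. Let $B\supset B_\Delta$ be the $\Fp$-algebras spanned
by $\Gamma'$ and $\Delta$ in $\End(W)$. Then $B$ is simple; let $E$ be its centre. The
simple module of the matrix algebra $\overline E\otimes_EB$ is a constituent of
$\Fpbar\otimes W$. By Burnside's theorem $\Delta$ spans this matrix algebra, so
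$E\cdot B_\Delta=B$. If $J$ is the radical of $B_\Delta$, then $E\cdot J$ is a nilpotent
two-sided ideal of $B$. Hence $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume that $M_K$ is semisimple. For large $K'$, the group $\Gamma_{K'}$ acts
semisimply on $V$, by Lemma \ref{lem:large}(a) and Theorem \ref{thm:fg}(a). In case
(a), apply Proposition \ref{prop:a} and Lemma \ref{lem:burnside}. In case (b), the
normal subgroup in Proposition \ref{prop:b} acts semisimply by Clifford's theorem,
and has the same invariant subspaces as $\Gamma_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $\iota$ and $M$ are defined over a finite extension $K_1\subset K$ of $K_0$. A set
of density $1$ meets $S_1$ and $S_2$, and a Zariski dense set meets $U$. So Theorem
\ref{thm:local} applies.
\end{proof}

\begin{cor}\label{cor:rings}
Let $R$ be a domain, not a field, which is integral over a finitely generated
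$\Fq$-subalgebra $R_0$. Assume that $R$ is Noetherian, or that $R$ is normal with
finite residue fields at all maximal ideals. Then the conclusion of Theorem
\ref{thm:main} holds over its fraction field $K$.
\end{cor}
\begin{proof}
Let $X$ be the normal locus of $\operatorname{Spec}R_0$. In the second case, condition
(a) holds. In the first, $R/\mathfrak mR$ is Artinian for every maximal ideal
$\mathfrak m$ of $R_0$. The normalisation of a Noetherian domain has finite fibres
\cite[(33.10)]{Nag62}, so condition (b) holds.
\end{proof}

\section{Constructing Counterexamples}

We first reduce Theorem \ref{thm:sharp}(a) to the case of a cyclic extension.
Related statements for free groups, proved by other methods, are due to Malestein
and Putman \cite{MP19} and to Klukowski \cite{Klu}.

\begin{lem}\label{lem:detect}
Let $\widetilde K/K_0$ be a finite Galois extension. There exist a finite separable
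extension $K_1/K_0$ and a cyclic extension $K_2/K_1$ such that every element of
$\Gamma_{K_0}\smallsetminus\Gamma_{\widetilde K}$ has a conjugate with a positive power in
$\Gamma_{K_1}\smallsetminus\Gamma_{K_2}$.
\end{lem}
\begin{proof}
\emph{Step 1.} Every $\gamma\neq1$ in $\Gamma_{K_0}$ has, for some prime $\ell$,
infinite order under the degree map to $\Z_\ell$ or under an $\ell$-adic
representation whose image has semisimple Lie algebra.

Replacing $\gamma$ by an element of the closed subgroup it generates, we may assume
that it generates a non-trivial pro-$\ell$ group. It suffices to find the
representation on an open subgroup containing $\gamma$. Indeed, we may then induce,
since a subdirect product of semisimple Lie algebras is semisimple.

Suppose that $\ell=p$. Choose an open subgroup $\Gamma'\ni\gamma$ with a character of
order $p$ not killing $\gamma$, and a torsion-free open pro-$p$ subgroup
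$P\subset\SL_2(\Z_p)$. By Artin--Schreier theory $H^1(\Gamma',\Z/p)$ is infinite. So
there is a surjection of $\Gamma'$ onto the Frattini quotient of $P$ not killing
$\gamma$. As $\mathrm{cd}_p\Gamma'\le1$ \cite[II, \S2.2]{Ser97}, it lifts to a
homomorphism $\Gamma'\to P$, which is necessarily surjective.

Suppose that $\ell\neq p$ and that $\gamma$ has degree $0$. Its fixed field
$k\subset\overline K_0$ contains $\overline{\mathbb F}_q$, and all finite extensions of
$k$ have $\ell$-power degree. Consider the modular curves
$\mathcal X(\ell^3)\to\mathcal X(\ell^2)$ of full level over $\overline{\mathbb F}_q$. The
covering transformation $b=\left(\begin{smallmatrix}1&\ell^2\\0&1\end{smallmatrix}\right)$
has order $\ell$, fixes a cusp, and acts freely away from the cusps. The twist of
$\mathcal X(\ell^3)$ over $k$ by $\gamma\mapsto b$ thus has a rational cusp. This cusp is
linearly equivalent to a divisor supported away from the cusps. Some point of that
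divisor has degree prime to $\ell$, and so is rational.

We obtain an elliptic curve over $k$ whose $\ell^2$-torsion is rational, but whose
$\ell^3$-torsion is not. On its Tate module, $\gamma$ acts by a non-trivial element of
$\SL_2(\Z_\ell)$ congruent to $1$ modulo $\ell^2$, which has infinite order. In
particular the curve is not isotrivial. It is defined over a finite extension of
$K_0$ inside $k$, over which its Galois image contains an open subgroup of
$\SL_2(\Z_\ell)$, by Igusa's theorem \cite{Igu59}. Take the adjoint representation.

\emph{Step 2.} In a compact $\ell$-adic linear group, the elements of infinite order
form the open set where the logarithm does not vanish. The set
$\Theta=\Gamma_{K_0}\smallsetminus\Gamma_{\widetilde K}$ is compact. Taking direct sums, we
find finitely many primes $\ell$ and representations
$\rho_\ell:\Gamma_{K_0}\to\GL_{r_\ell}(\Z_\ell)$ such that every $\gamma\in\Theta$ has
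$\log\rho_\ell(\gamma)\neq0$ for some $\ell$. The Lie algebra of the image of
$\rho_\ell$ is the product of a semisimple one with at most one copy of $\Q_\ell$. It
therefore has only finitely many ideals. Choose a linear form
$\lambda_\ell:\mathrm{Mat}_{r_\ell}(\Z_\ell)\to\Z_\ell$ which vanishes identically on none
of the non-zero ones.

Choose $e\ge1$ with $\rho_\ell(\gamma^e)\equiv1\bmod\ell^2$ for all $\gamma$ and $\ell$.
The conjugates of $\log\rho_\ell(\gamma^e)$ span an ideal. So by compactness there is
an $n$ such that every element of $\Theta$ has a conjugate $\gamma$ with
\begin{equation}\label{eq:detect}
\lambda_\ell\big(\log\rho_\ell(\gamma^e)\big)\not\equiv0\bmod\ell^n\quad\text{for some }\ell.
\end{equation}
Let $\Gamma_{K_1}$ be the subgroup on which $\rho_\ell\equiv1\bmod\ell^n$ for all $\ell$.
The maps $\gamma\mapsto\lambda_\ell(\ell^{-n}(\rho_\ell(\gamma)-1))$ define a homomorphism
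from $\Gamma_{K_1}$ to the cyclic group $\prod_\ell\Z/\ell^n$. Let $\Gamma_{K_2}$ be its
kernel. With $m=\prod_\ell\ell^n$ we have
\[\rho_\ell(\gamma^{em})\equiv1+m\log\rho_\ell(\gamma^e)\bmod\ell^{2n}.\]
So \eqref{eq:detect} gives $\gamma^{em}\in\Gamma_{K_1}\smallsetminus\Gamma_{K_2}$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $K_2/K_1$ be a cyclic extension of global fields containing $\Fq$, and let
$A=\Fq[t]$. There are an algebraic extension $K/K_1$, a semisimple $A$-motive $M$ over
$K$ of generic characteristic, and a prime $\p$, such that $\Vp(M)$ is not semisimple
and every element of $\Gamma_{K_1}\smallsetminus\Gamma_{K_2}$ has a positive power in
$\Gamma_K$.
\end{prop}
\begin{proof}
After enlarging $K_2$ if necessary, $p$ divides the order of the cyclic group
$C=\Gal(K_2/K_1)$. Choose a place $\infty$ of $K_1$ inert in $K_2$, and let
$\iota(t)\in K_1$ be non-constant with no other pole. Let $A'\subset K_2$ be the ring of
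functions regular away from $\infty$. Choose a prime $\PP$ of $A'$ with trivial
stabiliser in $C$. Let $\p$ be the prime of $A$ below it, and $E$ the completion of
$K_2$ at $\PP$.

Call an $E$-linear Galois representation of a finite separable extension of $K_1$
\emph{motivic} if it is a subquotient of $E\otimes_{\Fp}\Vp(N)$ for an $A$-motive $N$ of
characteristic $\iota$. This class is closed under subquotients, tensor products,
duals, restriction and conjugation by $\Gamma_{K_1}$. By Weil restriction it is closed
under induction. So a representation is motivic if its restriction to an open
subgroup is.

By Hayes' explicit class field theory \cite[Chapter 7]{Gos96}, there is a Drinfeld
$A'$-module $\phi$ of rank $1$ over a finite extension $K_3$ of $K_2$ such that
$K_3(\phi[\PP^\infty])/K_2$ is abelian, has infinite inertia at $\PP$, and is unramified
at the other primes of $A'$. Viewing $\phi$ as a Drinfeld $A$-module shows that its
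$\PP$-adic character $\psi_0:\Gamma_{K_3}\to E^\times$ is motivic. Hence so is the
character $\psi_1(\gamma)=\psi_0(\gamma^{[K_3:K_2]})$ of $\Gamma_{K_2}$.

For each prime $\ell$ dividing $|C|$ choose $c_\ell\in C$ of order $\ell$. Let
$\eta=\prod_\ell(1-c_\ell)\in\Z[C]$ act on $\Gamma_{K_2}^{\rm ab}$, and put
\[\psi=\psi_1\circ\eta,\qquad W=\Ind_{\Gamma_{K_2}}^{\Gamma_{K_1}}\psi.\]
Both are motivic. On inertia at $\PP$ we have $\psi=\psi_1$, so $\psi$ has infinite
image. The product of the $p$ conjugates $\psi\circ c_p^i$ is trivial. Consequently
$\psi$ and $\psi\circ c_p$ differ on every open subgroup.

Let $\gamma\in\Gamma_{K_1}$ have image of order $f>1$ in $C$. The class of $\gamma^f$ in
$\Gamma_{K_2}^{\rm ab}$ is fixed by $c_\ell$ for $\ell\mid f$, and so is killed by $\eta$.
Hence $\gamma^f$ acts trivially on $W$. Choose $s\in\Gamma_{K_1}$ above $c_p$, and let
$\Gamma_K$ be generated by $s$ and the kernel of $W$. Then $K$ has the required
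property concerning powers, and $\Gamma_K$ acts on $W$ through a group of order $p$.

Let $W$ be a subquotient of $E\otimes\Vp(N)$, and let $M$ be the direct sum of the
composition factors of $N_K$. A composition series is defined over a finite extension
$K'\subset K$ of $K_1$. Let $W_0$ be an irreducible $\Gamma_{K'}$-constituent of $W$ in
which the character $\psi$ of $\Gamma_{K'}\cap\Gamma_{K_2}$ occurs. Then $s$ moves its
$\psi$-eigenspace. So $\Gamma_K$ acts on $W_0$ through a non-trivial $p$-group, and $W_0$
is not a semisimple $\Fp[\Gamma_K]$-module. But $W_0$ is a subquotient of
$E\otimes\Vp(M)$, which as an $\Fp[\Gamma_K]$-module is a direct sum of copies of
$\Vp(M)$. Hence $\Vp(M)$ is not semisimple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
If $1\in\mathcal C$, the sets $S_1,S_2$ of Proposition \ref{prop:a} lie in $S$, and we
conclude as for Theorem \ref{thm:main}. This works in any dimension. If
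$1\notin\mathcal C$, take $K_2/K_1$ from Lemma \ref{lem:detect} and $K$ from Proposition
\ref{prop:cyclic}. At every $x\in S$, some Frobenius element has a positive power in
$\Gamma_K$. So $x$ is $p$-finite in $K$ by Lemma \ref{lem:points}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
The Drinfeld module $\phi_t=\theta+\tau^5+\theta\tau^6$ has stable reduction of rank $5$
at $\theta=0$. Its endomorphisms over $\overline K_0$ act faithfully on the rank $1$
lattice of its Tate uniformisation, so they all lie in $A$. Let $N$ be its motive, and
$\p$ any prime. By Pink's theorem \cite[Theorem 0.1]{Pin97} for Drinfeld modules of
generic characteristic without extra endomorphisms, $\Gamma_{K_0}$ has open image in
$\GL(\Vp(N))=\GL_6(\Fp)$.

Let $\lambda=(p-1)\cdot(5,4,3,2,1,0)$, and let $M$ be the Schur functor of $N$ of type
$\lambda$. It is the image of a natural map from a tensor power of $N$ to a tensor
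product of symmetric powers. So $\Vp(M)$ is the Steinberg representation
$\mathrm{St}$ of $\GL_6$, which is irreducible with highest weight $\lambda$
\cite[II.3.18]{Jan03}. By Lemma \ref{lem:large}, $M_K$ is simple for every $K$.

Let $x$ be a closed point. Some power of $\Frob_x$ acts on $\Vp(N)$ through an
\'etale subalgebra $B\subset\mathrm{Mat}_6(\Fp)$ of dimension $6$. If $B$ is not a field,
it contains a subalgebra $B_0\cong\Fp\times\Fp$. If $B$ is a field, it contains a
subfield $B_0$ of degree $2$ or $3$, because local Galois groups are solvable and
solvable primitive permutation groups have prime power degree. Let $H\subset\GL_6$ be
the centraliser of $B_0$, and $\Gamma_K$ the preimage of $H(\Fp)$. Then $x$ is $p$-finite
in $K$ by Lemma \ref{lem:points}(a), and $\Gamma_K$ has Zariski dense image in $H$.

It remains to show that $\mathrm{St}$ is not semisimple over $H$. We may pass to the
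separable closure of $\Fp$. There $H$ is conjugate to a standard Levi subgroup which
is neither a torus nor $\GL_6$. So there are adjacent simple roots $\alpha,\beta$, of
which only $\alpha$ is a root of $H$. Let $e_\alpha,f_\alpha,e_\beta,f_\beta$ be the
Chevalley generators, $v$ a highest weight vector, and $u=f_\beta v$. Then
\[e_\beta u=-v\neq0,\qquad e_\alpha(f_\beta f_\alpha v)=-u.\]
The weight $\mu=\lambda-\beta$ of $u$ is maximal among the weights of $\mathrm{St}$ for
the order defined by $H$. If $\mathrm{St}$ were semisimple, some $H$-linear map to the
simple $H$-module of highest weight $\mu$ would be non-zero on $u$, and hence on
$f_\beta f_\alpha v$. But $\langle\mu,\alpha^\vee\rangle=p$, so $\mu-\alpha$ is not a weight
of that simple module. This is a contradiction.
\end{proof}

\section{Algebraic Monodromy Groups}

We return to the notation of Section 5.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
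We claim that, for large $K'$, the groups $\Gamma_K$ and $\Gamma_{K'}$ have the same
Zariski closure in $\GL(V)$. In the second case this is Proposition \ref{prop:b}. In
the first, Lemma \ref{lem:large}(a) and Theorem \ref{thm:fg}(a,b) show that $V$ is a
semisimple $\Gamma_{K'}$-module with the separable endomorphism algebra
$\Fp\otimes_F\End(M_K)$. So $\Fpbar\otimes V$ is semisimple, and the claim follows from
Proposition \ref{prop:a}. In this case the common closure has a faithful semisimple
representation over $\Fpbar$, so its identity component is reductive.

By Theorem \ref{thm:fg}(c), the common closure is $G_\p(M_{K'})$. Since the image of
$\Gamma_K$ lies in $G_\p(M_K)\subset G_\p(M_{K'})$, the two groups coincide. Finally,
\[\End_{\Gamma_K}V=\End_{\Gamma_{K'}}V=\Fp\otimes_F\End(M_{K'})=\Fp\otimes_F\End(M_K).\qedhere\]
\end{proof}

Separability is not needed in Theorem \ref{thm:main}, but it cannot be omitted from
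Theorem \ref{thm:mono}.

\begin{ex}
Let $K_0=\Fq(\vartheta)$, $A=\Fq[t]$ and $\p=(t)$. Let $M$ be the motive of the Drinfeld
module $\phi_t=(\vartheta+\tau)^p$. This is the Carlitz module for $\Fq[s]$, where
$s^p=t$. So $V$ has dimension $1$ over $E=\Fq(\!(s)\!)$, and the Galois image is
$\Fq[\![s]\!]^\times$. Every open subgroup spans $E$ over $\Fp$. Hence, over every
extension $K$, the motive $M_K$ is simple and $\Fp\otimes_F\End(M_K)=E$. Now let
$\Gamma_K$ be the preimage of $\Fq[\![t]\!]^\times$. Then $K/K_0$ is abelian of exponent
$p$, so every closed point is $p$-finite in $K$. But $\Gamma_K$ acts on $V$ by scalars,
so $\End_{\Gamma_K}V=\mathrm{Mat}_p(\Fp)$ is larger than $E$.
\end{ex}

\end{document}
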